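\documentclass[oneside,english]{amsart}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\usepackage{babel}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}

\title[Denominators in the Unbounded Commutant]{Denominators in the Unbounded Commutant of an Operator of Class $C_{0}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an operator of class $C_{0}$ of arbitrary multiplicity, and let $X$ be a closed, densely defined linear transformation commuting with $T$. We prove that $X=v(T)^{-1}A$, with $A\in\{T\}'$ and $v\in H^{\infty}$, if and only if the domain of $X$ has dense intersection with each cyclic invariant subspace. For general $X$ we find the least inner function $d$ such that $Xd(T)$ has this form, and we determine the possible values of $d$ from the Jordan model of $T$. These results contain the theorems of Bercovici on finite multiplicity and on double commutants.
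\end{abstract}
\maketitle

\section{Introduction}

A closed linear transformation commuting with a contraction $T$ is often a quotient of bounded operators, and one would like the denominator to be a function of $T$. Sarason \cite{sar} proved that, when $T$ is the backward shift restricted to a proper invariant subspace, each closed, densely defined $X$ commuting with $T$ equals $v(T)^{-1}u(T)$ for some $u,v\in H^{\infty}$. Martin \cite{martin} reached the same conclusion for $T$ of class $C_{0}(N)$ and $X$ commuting with all of $\{T\}'$, and Bercovici \cite{ber} extended Martin's theorem to the whole class $C_{0}$. For $X$ which commutes only with $T$, Bercovici obtained a representation
\begin{equation}\label{eq:quotient}
X=v(T)^{-1}A,\qquad A\in\{T\}',\quad v\in H^{\infty},\quad\ker v(T)=\{0\},
\end{equation}
provided that $T$ has finite multiplicity. Without this hypothesis he showed that $X$ is the closure of $AB^{-1}$ for some $A,B\in\{T\}'$. Huang \cite{huang} later considered transformations intertwining two operators of class $C_{0}$, in a study of the closability property introduced in \cite{BDFP}.

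We will determine exactly when \eqref{eq:quotient} holds, for every $T$ of class $C_{0}$. It holds if and only if $\cD(X)\cap\cM$ is dense in $\cM$ for each cyclic invariant subspace $\cM$, where $\cD(X)$ is the domain of $X$. More generally, Theorem \ref{thm:main} describes in these terms the least inner function $d_{X}$ for which $Xd_{X}(T)$ has the form \eqref{eq:quotient}. If $m_{1},m_{2},\dots$ are the inner functions in the Jordan model of $T$, the possible values of $d_{X}$ are precisely the common inner divisors of all the $m_{j}$ (Theorem \ref{thm:values}). Consequently, \eqref{eq:quotient} holds for all $X$ if and only if $T$ has the finiteness property (P). The sufficiency of (P) is the most elementary of these statements, and it may overlap with \cite{huang}; our main concern is the case in which no finiteness is assumed. We also characterize the intertwining operators which induce isomorphisms of invariant subspace lattices, and we weaken the hypothesis of the double commutant theorem of \cite{ber}.

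The main difficulty is to pass from a denominator for each vector to a single denominator for the whole space. This is done in Theorem \ref{thm:local-global}, which is valid for all completely nonunitary contractions. Its proof depends on an estimate for Gaussian averages in which the constants do not depend on the dimension.

\section{Preliminaries}

Our Hilbert spaces are complex and need not be separable. We write $\cB(\cH,\cH')$ for the bounded operators from $\cH$ to $\cH'$, and $\cB(\cH)$ when $\cH'=\cH$. A \emph{quasiaffinity} is an injective bounded operator with dense range, and $T\sim T'$ means that $T$ and $T'$ are intertwined by quasiaffinities in both directions. The smallest invariant subspace for $T$ containing a vector $h$ is denoted $[h]$. Inner functions which differ by a constant factor are identified, and $\wedge,\vee$ stand for the greatest common inner divisor and the least common inner multiple.

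For a completely nonunitary contraction $T$, we use the following properties of the Sz.-Nagy--Foias functional calculus $u\mapsto u(T)$, $u\in H^{\infty}$; see \cite[Chapter III]{SnF}. It is continuous from the weak* topology to the weak operator topology, so it respects invariant subspaces and intertwining relations. Since it is a compression of the calculus of the unitary dilation, it also satisfies
\begin{equation}\label{eq:vN}
\|[c_{il}(T)]\|\le\sup_{|z|<1}\|[c_{il}(z)]\|
\end{equation}
for every finite matrix $[c_{il}]$ over $H^{\infty}$. When the calculus has nonzero kernel, $T$ is of \emph{class} $C_{0}$, and the inner generator of the kernel is the \emph{minimal function} of $T$. An example with minimal function $\theta$ is the compression $S(\theta)$ of the unilateral shift to $\cH(\theta)=H^{2}\ominus\theta H^{2}$. An operator $T$ has \emph{property} (P) if all the injective operators in $\{T\}'$ have dense range.

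The next statement lists the known results which we require. All of them are in \cite{book}: see Section III.5 and Theorem III.4.12 for (1), Theorem VII.1.9 for (2), Proposition II.4.9 for (3), Theorem III.2.13 for (4), Proposition III.5.33 (applied to $T$ and $T^{*}$) for (5), Theorem II.3.6 for (6), Theorem IV.1.2 for (7), and Theorem III.1.14 for (8).

\begin{thm}\label{thm:known}
Let $T\in\cB(\cH)$ be of class $C_{0}$, with minimal function $m$.
\begin{enumerate}
\item We have $T\sim T_{0}\oplus\bigoplus_{j=1}^{\infty}S(m_{j})$, where the inner functions $m_{j}$ are uniquely determined, $m_{1}=m$, $m_{j+1}$ divides $m_{j}$, and $T_{0}$ is of class $C_{0}$ with $m_{j}(T_{0})=0$ for all $j$. (The summand $T_{0}$ is needed only for nonseparable $\cH$.) The multiplicity of $T$ is at most $n$ exactly when $m_{n+1}=1$.
\item $T$ has property {\rm(P)} if and only if $\bigwedge_{j=1}^{\infty}m_{j}=1$.
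\item For $v\in H^{\infty}$, the operator $v(T)$ is injective exactly when $v\wedge m=1$. For such $v$ we have $\overline{v(T)\cM}=\cM$ for each invariant subspace $\cM$.
\item If $T$ has a cyclic vector, so do its restrictions to invariant subspaces.
\item Each invariant subspace is the closure of the range of an operator in $\{T\}'$, and also the kernel of an operator in $\{T\}'$.
\item There is $h\in\cH$ such that $T|[h]$ has minimal function $m$.
\item If $A\in\{T\}'$ and $Ah\in[h]$ for all $h\in\cH$, then $v(T)A=u(T)$ for some $u,v\in H^{\infty}$ with $v\wedge m=1$.
\item If $(f_{n})$ is a bounded sequence in $H^{\infty}$ with $\bigwedge_{n}f_{n}=1$, and $\theta$ is inner, then $\theta\wedge\sum_{n}t_{n}f_{n}=1$ for some $(t_{n})\in\ell^{1}$.
\end{enumerate}
\end{thm}

We set $m_{\infty}=\bigwedge_{j=1}^{\infty}m_{j}$. Thus $m_{\infty}=1$ when $T$ has finite multiplicity. The converse fails, as one sees by taking $m_{j}=\theta^{1/j}$ for a nonconstant singular inner function $\theta$.

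Let $T\in\cB(\cH)$ be a completely nonunitary contraction, and let $\cD\subset\cH$ be a linear manifold invariant under all the operators $u(T)$. We consider the ideals of \emph{denominators}
\[
J(\cD,h)=\{v\in H^{\infty}:v(T)h\in\cD\},\qquad J(\cD)=\{v\in H^{\infty}:v(T)\cH\subset\cD\}.
\]
When these ideals are not zero, their greatest common inner divisors are denoted $d(\cD,h)$ and $d(\cD)$. For $T$ of class $C_{0}$, both ideals contain the minimal function.

Denominators for a single vector can be found by means of determinants. Outer functions are used in a similar way, for multiplicity one, in \cite[Section 3]{BDFP}.

\begin{prop}\label{pro:local}
Let $T\in\cB(\cH)$ be of class $C_{0}$, and let $\cD\subset\cH$ be a dense linear manifold invariant under $u(T)$ for all $u\in H^{\infty}$. Then $d(\cD,h)$ divides $m_{\infty}$ for every $h\in\cH$.
\end{prop}

\begin{proof}
We fix $n\ge1$ and show that $d(\cD,h)$ divides $m_{n+1}$. Let $P$ be the orthogonal projection of $H^{2}(\mathbb{C}^{n})$ onto $\cK=\bigoplus_{j=1}^{n}\cH(m_{j})$. Composing a quasiaffinity from Theorem \ref{thm:known}(1) with the projection onto these $n$ summands, we obtain $Y\in\cB(\cH,\cK)$ with dense range such that $m_{n+1}(T)\ker Y=\{0\}$ and $Yu(T)k=P(uYk)$ for $u\in H^{\infty}$, $k\in\cH$. The linear manifold
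\[
\cL=\{f\in H^{2}(\mathbb{C}^{n}):Pf\in Y\cD\}
\]
is dense, and it is invariant under multiplication by $H^{\infty}$. Given $f\in H^{2}(\mathbb{C}^{n})$, let $a_{N}$ be the outer function with $a_{N}(0)>0$ and boundary modulus $\min\{1,N/\|f(\zeta)\|\}$. Then $a_{N}f$ is bounded and tends to $f$ in norm as $N\to\infty$. Hence the bounded functions in $\cL$ are dense in $H^{2}(\mathbb{C}^{n})$, and there is an outer function $a\in H^{\infty}$ for which $aYh$ is bounded.

Take bounded functions $f_{1},\dots,f_{n}\in\cL$, and put $\Delta=\det[f_{1},\dots,f_{n}]$. By Cramer's rule, $\Delta aYh$ is a combination of the $f_{j}$ with coefficients in $H^{\infty}$, so it belongs to $\cL$. This means that $(\Delta a)(T)h\in\cD+\ker Y$, and therefore $m_{n+1}a\Delta\in J(\cD,h)$. It remains to see that an inner function $\varphi$ dividing all these determinants is constant. The inequalities of Jensen and Hadamard give
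\[
|\Delta(0)|\le|\varphi(0)|\exp\int_{0}^{2\pi}\log|\Delta(e^{it})|\,\frac{dt}{2\pi}\le|\varphi(0)|\prod_{j=1}^{n}\|f_{j}\|_{2}.
\]
Letting $f_{1},\dots,f_{n}$ tend to the standard basis vectors of $\mathbb{C}^{n}$, we find $|\varphi(0)|\ge1$.
\end{proof}

\section{Common denominators}

Suppose that $v_{x}(T)k(x)=f(x)$, where the vector $k(x)$ depends linearly on $x\in\mathbb{R}^{n}$. If $v_{x}\in H^{\infty}$ depends smoothly on $x$, the product rule expresses $v_{x}(T)^{2}\partial_{i}k$ in terms of $v$, $f$ and their derivatives, and so $v_{x}^{2}$ serves as a denominator in all directions at once. We will produce the required smoothness by writing $x=s_{1}x^{1}+s_{2}x^{2}+s_{3}x^{3}$ and averaging the products $v_{x^{1}}v_{x^{2}}v_{x^{3}}$. The gain of a derivative from averaging over directions is analogous to the one found by Lions \cite{lions} for the Boltzmann collision operator.

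Let $\gamma$ be the standard Gaussian measure on $\mathbb{R}^{n}$, and let $p_{\alpha}$ be the Hermite polynomials, normalized so that they form an orthonormal basis of $L^{2}(\gamma)$. For $f\in L^{2}(\gamma)$ set
\[
\|f\|_{1,2}^{2}=\sum_{\alpha}(|\alpha|+1)|\langle f,p_{\alpha}\rangle|^{2}.
\]
When this is finite, the weak derivatives $\partial_{i}f$ belong to $L^{2}(\gamma)$, and
\[
\|f\|_{1,2}^{2}=\|f\|_{2}^{2}+\|\nabla f\|_{2}^{2},\quad\text{where}\quad\|\nabla f\|_{2}^{2}=\sum_{i=1}^{n}\|\partial_{i}f\|_{2}^{2}.
\]
Let $\sigma$ be normalized area measure on the unit sphere $\Sigma\subset\mathbb{R}^{3}$, and write $\gamma^{3}=\gamma\times\gamma\times\gamma$. Each $s\in\Sigma$ determines an isometry $U_{s}:L^{2}(\gamma)\to L^{2}(\gamma^{3})$ by
\[
(U_{s}f)(x^{1},x^{2},x^{3})=f(s_{1}x^{1}+s_{2}x^{2}+s_{3}x^{3}).
\]
Its adjoint is a conditional expectation. Thus $U_{s}^{*}$ preserves positivity, $U_{s}^{*}1=1$, and
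\begin{equation}\label{eq:module}
U_{s}^{*}(\chi\,U_{s}f)=(U_{s}^{*}\chi)f,\qquad\chi\in L^{\infty}(\gamma^{3}),\ f\in L^{2}(\gamma).
\end{equation}
For a continuous function $\rho:\Sigma\to[-1,1]$ we form the weak integral
\[
E_{\rho}=\int_{\Sigma}\rho(s)U_{s}^{*}\,d\sigma(s).
\]

\begin{lem}\label{lem:smooth}
We have $\|E_{\rho}F\|_{1,2}\le\|F\|_{2}$ for every $F\in L^{2}(\gamma^{3})$.
\end{lem}

\begin{proof}
The generating functions
\[
g_{\xi}(x)=\exp(\xi\cdot x-|\xi|^{2}/2)=\sum_{\alpha}\frac{\xi^{\alpha}}{\sqrt{\alpha!}}\,p_{\alpha}(x),\qquad\xi\in\mathbb{R}^{n},
\]
satisfy $\langle U_{s}g_{\xi},U_{t}g_{\eta}\rangle=\exp((s\cdot t)(\xi\cdot\eta))$. Comparing coefficients, we obtain $\langle U_{s}p_{\alpha},U_{t}p_{\beta}\rangle=\delta_{\alpha\beta}(s\cdot t)^{|\alpha|}$. The vectors $E_{\rho}^{*}p_{\alpha}$ are therefore pairwise orthogonal. Since $s\cdot t$ is uniformly distributed on $[-1,1]$, we also have
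\[
\|E_{\rho}^{*}p_{\alpha}\|_{2}^{2}\le\int_{\Sigma}\int_{\Sigma}|s\cdot t|^{|\alpha|}\,d\sigma(s)\,d\sigma(t)=\frac{1}{|\alpha|+1}.
\]
Bessel's inequality now gives $\sum_{\alpha}(|\alpha|+1)|\langle F,E_{\rho}^{*}p_{\alpha}\rangle|^{2}\le\|F\|_{2}^{2}$.
\end{proof}

The lemma applies, one coordinate at a time, to functions with values in a finite dimensional Hilbert space.

For $|\lambda|<1$ and $0<r<1$, define
\[
\cV(\lambda,r)=\{v\in H^{\infty}:\|v\|_{\infty}\le1,\ v(\lambda)=r\}.
\]
This set is convex, and it is compact and metrizable in the weak* topology. Moreover, $\cV(\lambda,r)\cV(\lambda,r')\subset\cV(\lambda,rr')$. The next proof combines randomization with a separation argument, as in the factorization theorems of Nikishin and Maurey \cite{maurey}.

\begin{prop}\label{pro:uniform}
Let $T\in\cB(\cH)$ be a completely nonunitary contraction, let $\cE$ be a Hilbert space, and let $L\in\cB(\cE,\cH)$. Assume that for each $e\in\cE$ there is $v\in\cV(\lambda,r)$ such that $\|v(T)Le\|\le\|e\|$. Then $\|w(T)L\|\le5$ for some $w\in\cV(\lambda,r^{6})$.
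\end{prop}

\begin{proof}
Fix $e_{1},\dots,e_{n}\in\cE$, and set $k_{i}=Le_{i}$ and $\tau=(\sum_{i}\|e_{i}\|^{2})^{1/2}$. We first construct $w\in\cV(\lambda,r^{6})$, depending on these vectors, such that
\begin{equation}\label{eq:finite}
\sum_{i=1}^{n}\|w(T)k_{i}\|^{2}\le25\tau^{2}.
\end{equation}
For $x\in\mathbb{R}^{n}$ write $e(x)=\sum_{i}x_{i}e_{i}$ and $k(x)=\sum_{i}x_{i}k_{i}$. The unit sphere in the span of the $e_{i}$ is compact, so the hypothesis provides a Borel map $x\mapsto v_{x}\in\cV(\lambda,r)$, with finitely many values, such that
\[
\|v_{x}(T)k(x)\|\le1.1\,\|e(x)\|,\qquad x\in\mathbb{R}^{n}.
\]
All the functions considered below will thus take values in finite dimensional spaces. Put
\[
V(x^{1},x^{2},x^{3})=v_{x^{1}}v_{x^{2}}v_{x^{3}},\qquad F_{j}(x^{1},x^{2},x^{3})=(v_{x^{1}}v_{x^{2}}v_{x^{3}})(T)k(x^{j})
\]
for $j=1,2,3$. The operators $v_{x}(T)$ are commuting contractions and $\int\|e(x)\|^{2}\,d\gamma=\tau^{2}$, so that $\|F_{j}\|_{2}\le1.1\,\tau$. We can write $V=\sum_{\nu}\chi_{\nu}V_{\nu}$, where $V_{\nu}\in\cV(\lambda,r^{3})$ and the $\chi_{\nu}$ are the indicator functions of a finite Borel partition of $\mathbb{R}^{3n}$. Define
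\[
a=E_{1}V=\sum_{\nu}(E_{1}\chi_{\nu})V_{\nu},\qquad b=\sum_{j=1}^{3}E_{s_{j}}F_{j},
\]
where $1$ and $s_{j}$ denote the constant function and the coordinate functions on $\Sigma$. The functions $E_{1}\chi_{\nu}$ are nonnegative and add up to $1$. Hence the value $a_{x}$ of $a$ belongs to $\cV(\lambda,r^{3})$ for almost every $x$. Lemma \ref{lem:smooth}, applied to $F_{j}$ and to the scalar functions obtained by evaluating $V$ at a point $z$, yields
\begin{equation}\label{eq:sobolev}
\|b\|_{1,2}\le3.3\,\tau,\qquad\sum_{i=1}^{n}\int|(\partial_{i}a)_{x}(z)|^{2}\,d\gamma(x)\le1\quad(|z|<1).
\end{equation}

Because $k$ is linear, we have $\sum_{j}s_{j}F_{j}=\sum_{\nu}\chi_{\nu}\,U_{s}(V_{\nu}(T)k)$ for each $s\in\Sigma$. Apply $U_{s}^{*}$, use \eqref{eq:module}, and integrate over $\Sigma$ to obtain $b(x)=a_{x}(T)k(x)$ almost everywhere. Differentiation gives $\partial_{i}b(x)=(\partial_{i}a)_{x}(T)k(x)+a_{x}(T)k_{i}$, and after multiplication by $a_{x}(T)$ this becomes
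\[
a_{x}(T)^{2}k_{i}=a_{x}(T)\partial_{i}b(x)-(\partial_{i}a)_{x}(T)b(x).
\]
Thus the function $w=\int a_{x}^{2}\,d\gamma(x)\in\cV(\lambda,r^{6})$ satisfies $w(T)k_{i}=y_{i}-y_{i}'$, with
\[
y_{i}=\int a_{x}(T)\partial_{i}b(x)\,d\gamma(x),\qquad y_{i}'=\int(\partial_{i}a)_{x}(T)b(x)\,d\gamma(x).
\]
Clearly $\sum_{i}\|y_{i}\|^{2}\le\|\nabla b\|_{2}^{2}$. To estimate $y_{i}'$, choose a real orthonormal basis $(q_{l})$ for the span of the finitely many functions $\partial_{i}E_{1}\chi_{\nu}$ in $L^{2}(\gamma)$, and write $\partial_{i}a=\sum_{l}q_{l}c_{il}$ with $c_{il}\in H^{\infty}$. Then $y_{i}'=\sum_{l}c_{il}(T)b_{l}$, where $b_{l}=\int q_{l}b\,d\gamma$. By \eqref{eq:sobolev} we have $\sum_{i,l}|c_{il}(z)|^{2}\le1$ for $|z|<1$, so \eqref{eq:vN} and Bessel's inequality imply
\[
\sum_{i}\|y_{i}'\|^{2}\le\sum_{l}\|b_{l}\|^{2}\le\|b\|_{2}^{2}.
\]
Altogether,
\[
\Big(\sum_{i}\|w(T)k_{i}\|^{2}\Big)^{1/2}\le\|\nabla b\|_{2}+\|b\|_{2}\le\sqrt{2}\,\|b\|_{1,2}\le5\tau,
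\]
which is \eqref{eq:finite}.

We now remove the dependence of $w$ on the vectors. For $e\in\cE$, the function $\Phi_{e}(w)=\|w(T)Le\|^{2}-25\|e\|^{2}$ is convex and weak* lower semicontinuous on $\cV(\lambda,r^{6})$. We need a point at which all these functions are nonpositive, and by compactness it suffices to treat finitely many of them, say $\Phi_{e_{1}},\dots,\Phi_{e_{n}}$. Let $\Gamma$ consist of those $t\in\mathbb{R}^{n}$ for which some $w\in\cV(\lambda,r^{6})$ satisfies $\Phi_{e_{i}}(w)\le t_{i}$ for all $i$. This set is closed and convex. If $0\notin\Gamma$, there are real numbers $\beta_{i}$ such that $\sum_{i}\beta_{i}t_{i}>0$ on $\Gamma$, and $\beta_{i}\ge0$ because $\Gamma+[0,\infty)^{n}\subset\Gamma$. Then $\sum_{i}\beta_{i}\Phi_{e_{i}}(w)>0$ for every $w\in\cV(\lambda,r^{6})$, contrary to \eqref{eq:finite} for the vectors $\beta_{i}^{1/2}e_{i}$. Hence $0\in\Gamma$, as required.
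\end{proof}

When $W=0$, the first assertion of the following theorem is the local characterization of the class $C_{0}$ due to Sz.-Nagy and Foias \cite{local}. The use of Baire category follows the usual proof of that result.

\begin{thm}\label{thm:local-global}
Let $T\in\cB(\cH)$ and $T'\in\cB(\cH')$ be completely nonunitary contractions, let $W\in\cB(\cH',\cH)$ satisfy $WT'=TW$, and set $\cD=W\cH'$. If $J(\cD,h)\ne\{0\}$ for every $h\in\cH$, then $J(\cD)\ne\{0\}$ and
\[
d(\cD)=\bigvee_{h\in\cH}d(\cD,h).
\]
Moreover, for each inner function $\theta$ there is $v\in H^{\infty}$ such that $v\wedge\theta=1$ and $v\,d(\cD)\in J(\cD)$.
\end{thm}

\begin{proof}
Given $L\in\cB(\cH)$ and an integer $N\ge1$, let $\Omega(L,\lambda,r,N)$ be the set of all $h\in\cH$ such that $v(T)Lh=Wy$ for some $v\in\cV(\lambda,r)$ and some $y\in\cH'$ with $\|y\|\le N$. This set is closed. Indeed, if $h_{n}\to h$ and $v_{n}(T)Lh_{n}=Wy_{n}$, we pass to a subsequence along which $v_{n}\to v$ weak* and $y_{n}\to y$ weakly, and we obtain $v(T)Lh=Wy$.

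We claim that, if $\Omega(L,\lambda,r,N)$ has an interior point, then
\begin{equation}\label{eq:claim}
w(T)L\cH\subset\cD\quad\text{for some }w\in\cV(\lambda,r^{12}).
\end{equation}
Suppose that the set contains the closed ball with center $h_{0}$ and radius $\delta>0$. For $\|h\|=\delta$, let $v_{1},y_{1}$ and $v_{2},y_{2}$ correspond to $h_{0}+h$ and $h_{0}$, respectively. Then
\[
(v_{1}v_{2})(T)Lh=W(v_{2}(T')y_{1}-v_{1}(T')y_{2}).
\]
By homogeneity, each $h\in\cH$ satisfies $v(T)Lh=Wy$ for some $v\in\cV(\lambda,r^{2})$ and some $y$ with $\|y\|\le c\|h\|$, where $c=2N/\delta$. For $\varepsilon>0$, denote by $\cH_{\varepsilon}$ the space $\cH$ with the equivalent Hilbert space norm
\[
\|h\|_{\varepsilon}^{2}=\min\{\|y\|^{2}+\|k\|^{2}:y\in\cH',\ k\in\cH,\ h=Wy+\varepsilon k\}.
\]
The surjection $y\oplus k\mapsto Wy+\varepsilon k$ intertwines $T'\oplus T$ and $T$. Therefore $T$, acting on $\cH_{\varepsilon}$, is unitarily equivalent to the compression of $T'\oplus T$ to the orthogonal complement of an invariant subspace. It is thus a completely nonunitary contraction on $\cH_{\varepsilon}$, and its functional calculus is unchanged because the norms are equivalent. Since $\|Wy\|_{\varepsilon}\le\|y\|$, Proposition \ref{pro:uniform} applies to $L/c\in\cB(\cH,\cH_{\varepsilon})$, with $r^{2}$ in place of $r$. We obtain $w_{\varepsilon}\in\cV(\lambda,r^{12})$ such that, for each $h\in\cH$,
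\[
w_{\varepsilon}(T)Lh=Wy_{\varepsilon}+\varepsilon k_{\varepsilon}\quad\text{with}\quad\|y_{\varepsilon}\|,\|k_{\varepsilon}\|\le5c\|h\|.
\]
Choose $\varepsilon_{n}\to0$ so that $w_{\varepsilon_{n}}$ has a weak* limit $w$. For each $h$, a weak cluster point $y$ of $(y_{\varepsilon_{n}})$ satisfies $w(T)Lh=Wy$. This proves \eqref{eq:claim}.

A nonzero function in $H^{\infty}$ has a scalar multiple in $\cV(1/p,1/q)$ for some integers $p,q\ge2$. The countably many closed sets $\Omega(I,1/p,1/q,N)$ therefore cover $\cH$, and $J(\cD)\ne\{0\}$ by Baire's theorem and \eqref{eq:claim}. Write $d=d(\cD)$. Each $d(\cD,h)$ divides $d$, so that $\varphi=\bigvee_{h}d(\cD,h)$ exists and divides $d$.

Fix $r\in(0,1)$ and $h\in\cH$. The ideal $J(\cD,\varphi(T)h)$ contains $u/d(\cD,h)$ for all $u\in J(\cD,h)$, and hence it is dense in $H^{2}$ by Beurling's theorem. Choose $f_{n}$ in this ideal with $\|f_{n}-1\|_{2}\to0$, and let $g_{n}$ be the outer function with $g_{n}(0)>0$ and boundary modulus $1/\max\{1,|f_{n}|\}$. Then $\|f_{n}g_{n}\|_{\infty}\le1$ and $(f_{n}g_{n})(0)\to1$, so the ideal meets $\cV(0,r)$. As $h$ was arbitrary, the sets $\Omega(\varphi(T),0,r,N)$, $N\ge1$, cover $\cH$. Another application of Baire's theorem and \eqref{eq:claim} gives $w\in\cV(0,r^{12})$ with $w\varphi\in J(\cD)$. The inner function $d/\varphi$ divides $w$, and so $|(d/\varphi)(0)|\ge r^{12}$. Letting $r\to1$, we conclude that $d=\varphi$.

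Finally, by the separability of $H^{2}$ there are $v_{n}\in H^{\infty}$ with $v_{n}d\in J(\cD)$ and $\bigwedge_{n}v_{n}=1$. The closed graph theorem allows us to write $(v_{n}d)(T)=WZ_{n}$ with $Z_{n}\in\cB(\cH,\cH'\ominus\ker W)$. After multiplication by positive constants we may assume that $\|v_{n}\|_{\infty}\le1$ and $\|Z_{n}\|\le1$. Theorem \ref{thm:known}(8) gives $(t_{n})\in\ell^{1}$ such that $v=\sum_{n}t_{n}v_{n}$ satisfies $v\wedge\theta=1$. Since $(vd)(T)=W\sum_{n}t_{n}Z_{n}$, we have $vd\in J(\cD)$.
\end{proof}

\section{Closed linear transformations in the commutant}

From now on, $T\in\cB(\cH)$ is of class $C_{0}$ and $m$ is its minimal function. A linear transformation $X:\cD(X)\to\cH$ \emph{commutes} with a bounded operator $C$ if $C\oplus C$ leaves invariant its graph $\cG(X)=\{h\oplus Xh:h\in\cD(X)\}$. If $X$ is closed and commutes with $T$, it commutes with every $u(T)$. Products are given their natural domains. In particular, for $A,B\in\{T\}'$ with $B$ injective, $B^{-1}A$ is the closed transformation with graph $\{h\oplus k:Ah=Bk\}$. When $B=v(T)$, this graph contains $v(T)h\oplus Ah$ for every $h\in\cH$.

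Let $X$ be closed and commute with $T$. The map $h\oplus Xh\mapsto h$ intertwines $(T\oplus T)|\cG(X)$ and $T$, and its range is $\cD(X)$. Thus Theorem \ref{thm:local-global} applies to $\cD(X)$. We write
\[
d_{X}=d(\cD(X)).
\]

\begin{lem}\label{lem:quotient}
Let $X$ be a closed linear transformation commuting with $T$, and let $v\in J(\cD(X))$ satisfy $v\wedge m=1$. Then $A=Xv(T)$ belongs to $\{T\}'$, and $X=v(T)^{-1}A$.
\end{lem}

\begin{proof}
The transformation $A$ is closed and everywhere defined, hence bounded, and it commutes with $T$. For $h\in\cD(X)$ we have $v(T)Xh=Ah$, so that $\cG(X)$ is contained in $\cG=\cG(v(T)^{-1}A)$. On the other hand, $v(T\oplus T)$ sends $h\oplus k\in\cG$ to $v(T)h\oplus Ah\in\cG(X)$. These images are dense in $\cG$ by Theorem \ref{thm:known}(3), and therefore $\cG\subset\cG(X)$.
\end{proof}

Here is our main result. The case $\theta=1$ characterizes the transformations of the form \eqref{eq:quotient}.

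\begin{thm}\label{thm:main}
Let $T\in\cB(\cH)$ be of class $C_{0}$, and let $X$ be a closed, densely defined linear transformation commuting with $T$. For an inner function $\theta$, the following are equivalent.
\begin{enumerate}
\item $X\theta(T)=v(T)^{-1}A$ for some $A\in\{T\}'$ and some $v\in H^{\infty}$ such that $v(T)$ is a quasiaffinity.
\item $\theta(T)\cL\subset\cD(X)$ for some dense linear manifold $\cL$ invariant under $\{T\}'$.
\item $\theta(T)\cM\subset\overline{\cD(X)\cap\cM}$ for every invariant subspace $\cM$ of $T$.
\item $\theta(T)h\in\overline{\cD(X)\cap[h]}$ for every $h\in\cH$.
\item $d_{X}$ divides $\theta$.
\end{enumerate}
\end{thm}

\begin{proof}
If (1) holds, we obtain (2) with $\cL=v(T)\cH$. Assume (2), and use Theorem \ref{thm:known}(5) to write an invariant subspace as $\cM=\overline{C\cH}$ with $C\in\{T\}'$. Then $C\cL$ is dense in $\cM$ and $\theta(T)C\cL\subset\cD(X)\cap\cM$, which gives (3). Taking $\cM=[h]$ in (3) yields (4).

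Assume (4), and fix $h\in\cH$. By Theorem \ref{thm:known}(4), the restriction of $T$ to the closure of $\cD(X)\cap[h]$ has a cyclic vector. Proposition \ref{pro:local}, applied to this restriction and to the vector $\theta(T)h$, shows that the functions $u$ satisfying $(u\theta)(T)h\in\cD(X)$ have no nonconstant common inner divisor. Hence $d(\cD(X),h)$ divides $\theta$. This holds for every $h$, and (5) follows from Theorem \ref{thm:local-global}.

Finally, if (5) holds, Theorem \ref{thm:local-global} provides $v$ such that $v\wedge m=1$ and $v\theta\in J(\cD(X))$. The transformation $X\theta(T)$ is closed, it commutes with $T$, and its domain contains $v(T)\cH$. Lemma \ref{lem:quotient} gives (1).
\end{proof}

The next result shows that $\theta=m_{\infty}$ satisfies these conditions for every $X$, and that it is the least inner function which does so.

\begin{thm}\label{thm:values}
Let $T\in\cB(\cH)$ be of class $C_{0}$. An inner function equals $d_{X}$ for some closed, densely defined linear transformation $X$ commuting with $T$ if and only if it divides $m_{\infty}$.
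\end{thm}

\begin{proof}
Proposition \ref{pro:local} and Theorem \ref{thm:local-global} show that $d_{X}$ always divides $m_{\infty}$. For the converse, let $T_{1}=T_{0}\oplus\bigoplus_{j=1}^{\infty}S(m_{j})$ be as in Theorem \ref{thm:known}(1), and choose quasiaffinities $Q,R$ with $QT=T_{1}Q$ and $RT_{1}=TR$. Set $K=I\oplus\bigoplus_{j=1}^{\infty}j^{-1}I$. Then $B=RKQ$ is a quasiaffinity in $\{T\}'$, and we claim that
\begin{equation}\label{eq:B}
J(B\cH)\subset m_{\infty}H^{\infty}.
\end{equation}
Indeed, if $u\in J(B\cH)$, then $u(T)=BZ$ with $Z$ bounded. Thus $Ru(T_{1})=u(T)R=RKQZR$, and so $u(T_{1})=KQZR$. Since $\cH(m_{\infty})\subset\cH(m_{j})$, we deduce that
\[
\|u(S(m_{\infty}))\|\le\|u(S(m_{j}))\|\le\|QZR\|/j,\qquad j\ge1.
\]
Therefore $u(S(m_{\infty}))=0$, which proves \eqref{eq:B}.

Given a factorization $m_{\infty}=\theta\psi$ into inner functions, put $X=B^{-1}\psi(T)$. This transformation is closed and commutes with $T$, and its domain contains the dense set $B\cH$. A function $u$ belongs to $J(\cD(X))$ exactly when $u\psi\in J(B\cH)$, so $\theta$ divides $d_{X}$ by \eqref{eq:B}. By Proposition \ref{pro:local} and Theorem \ref{thm:local-global}, there is $v$ with $v\wedge m=1$ and $vm_{\infty}\in J(B\cH)$. Then $J(\cD(X))$ contains both $v\theta$ and $m\theta$, and hence $d_{X}$ divides $\theta$.
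\end{proof}

For operators of finite multiplicity, assertions (2) and (3) below were proved in \cite{ber}.

\begin{cor}\label{cor:P}
For an operator $T$ of class $C_{0}$, the following are equivalent.
\begin{enumerate}
\item $T$ has property {\rm(P)}.
\item Every closed, densely defined linear transformation commuting with $T$ has the form \eqref{eq:quotient}.
\item For every quasiaffinity $B\in\{T\}'$ there are $C\in\{T\}'$ and $v\in H^{\infty}$ such that $v\wedge m=1$ and $BC=CB=v(T)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorems \ref{thm:known}(2), \ref{thm:main} and \ref{thm:values}, each of (1) and (2) is equivalent to $m_{\infty}=1$. If (2) holds, write $B^{-1}=v(T)^{-1}C$. Then $B^{-1}v(T)=C$, so $BC=v(T)$, and $CB=v(T)$ because $B$ is injective. If (3) holds, apply it to the operator $B$ in \eqref{eq:B} to see that $m_{\infty}$ divides $v\wedge m=1$.
\end{proof}

Without property (P), we can still identify the intertwining operators which are invertible up to a scalar function.

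\begin{cor}\label{cor:lattice}
Let $T\in\cB(\cH)$ and $T'\in\cB(\cH')$ be of class $C_{0}$, and let $W\in\cB(\cH',\cH)$ satisfy $WT'=TW$. The map $\cM\mapsto\overline{W\cM}$ is a bijection between the invariant subspace lattices of $T'$ and $T$ if and only if there are $V\in\cB(\cH,\cH')$ and $v\in H^{\infty}$ such that $v(T)$ and $v(T')$ are quasiaffinities and
\[
VT=T'V,\qquad WV=v(T),\qquad VW=v(T').
\]
\end{cor}

\begin{proof}
If such $V$ and $v$ exist, Theorem \ref{thm:known}(3) shows that $V$ induces the inverse map. Conversely, assume that the map is a bijection. Then $W$ is injective, since $\ker W$ and $\{0\}$ have the same image. Also, $W\cH'\cap[h]$ is dense in $[h]$ for each $h\in\cH$, so that $d(W\cH',h)=1$ by Proposition \ref{pro:local} applied to $T|[h]$. Theorem \ref{thm:local-global} yields $v\in J(W\cH')$ relatively prime to the product of the two minimal functions. The operator $V=W^{-1}v(T)$ is bounded by the closed graph theorem, and the three identities follow from the injectivity of $W$.
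\end{proof}

We conclude with the double commutant. The equivalence of (1) and (2) in the next statement is due to Bercovici \cite{ber}. We adapt his method of comparing restrictions of finite multiplicity in order to show that the formally weaker condition (3) suffices.

\begin{thm}\label{thm:double}
Let $T\in\cB(\cH)$ be of class $C_{0}$, and let $X$ be a closed, densely defined linear transformation commuting with $T$. The following are equivalent.
\begin{enumerate}
\item $X=v(T)^{-1}u(T)$ for some $u,v\in H^{\infty}$ with $v\wedge m=1$.
\item $X$ commutes with every operator in $\{T\}'$.
\item $Xh\in[h]$ for every $h\in\cD(X)$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2). If (2) holds and $h\in\cD(X)$, write $[h]=\ker C$ with $C\in\{T\}'$. Then $CXh=XCh=0$, which gives (3).

Assume (3). The operator $(T\oplus T)|\cG(X)$ has minimal function $m$. Applying Theorem \ref{thm:known}(6) to it, we find $h_{0}\in\cD(X)$ such that $f(T)h_{0}=0$ only when $m$ divides $f$. Given $h\in\cD(X)$, let $\cM=[h_{0}]\vee[h]$. Then $T|\cM$ has minimal function $m$ and multiplicity at most two. By (3), the restriction of $X$ to $\cD(X)\cap\cM$ takes values in $\cM$. It is closed and densely defined in $\cM$, so by Corollary \ref{cor:P} it equals $w(T|\cM)^{-1}A$, with $w\wedge m=1$ and $A\in\{T|\cM\}'$. For $k\in\cM$ we have $Ak=Xw(T)k\in[k]$. Theorem \ref{thm:known}(7) applied to $A$ now produces $u_{h},v_{h}\in H^{\infty}$ such that $v_{h}\wedge m=1$ and
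\[
v_{h}(T)Xh_{0}=u_{h}(T)h_{0},\qquad v_{h}(T)Xh=u_{h}(T)h.
\]
Set $u=u_{h_{0}}$ and $v=v_{h_{0}}$. Then $(vu_{h}-v_{h}u)(T)h_{0}=0$, so that $m$ divides $vu_{h}-v_{h}u$, and
\[
v_{h}(T)\big(v(T)Xh-u(T)h\big)=(vu_{h}-v_{h}u)(T)h=0.
\]
As $v_{h}(T)$ is injective, we obtain $v(T)h\oplus u(T)h\in\cG(X)$ for all $h\in\cD(X)$. This extends to all $h\in\cH$ because $\cG(X)$ is closed, and Lemma \ref{lem:quotient} gives (1).
\end{proof}

The density of $\cD(X)\cap\cM$ in Theorem \ref{thm:main} (with $\theta=1$) cannot be replaced by the requirement that this intersection be nonzero whenever $\cM\ne\{0\}$. To see this, let $Y$ be closed, densely defined and unbounded on a space $\cE$, and define $T(a\oplus b)=0\oplus a$ on $\cE\oplus\cE$ and $X(a\oplus b)=0\oplus Ya$ on $\cD(Y)\oplus\cE$. Then $X$ is closed and commutes with $T$. Its domain contains $\ker T$, which has nonzero intersection with every nonzero invariant subspace. However, $X$ is not of the form \eqref{eq:quotient}, because $T^{2}=0$ and thus every injective $v(T)$ is invertible.

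\begin{thebibliography}{10}

\bibitem{book}H. Bercovici, \emph{Operator theory and arithmetic in $H^{\infty}$}, Mathematical Surveys and Monographs 26, American Mathematical Society, Providence, RI, 1988.

\bibitem{ber}H. Bercovici, The unbounded commutant of an operator of class $C_{0}$, arXiv:0908.2262.

\bibitem{BDFP}H. Bercovici, R. G. Douglas, C. Foias, and C. Pearcy, Confluent operator algebras and the closability property, arXiv:0908.0729.

\bibitem{huang}H.-W. Huang, Closability property of operator algebras generated by normal operators and operators of class $C_{0}$, arXiv:1108.6317.

\bibitem{lions}P.-L. Lions, Compactness in Boltzmann's equation via Fourier integral operators and applications. I, J. Math. Kyoto Univ. 34 (1994), 391--427.

\bibitem{martin}R. T. W. Martin, Characterization of the unbounded bicommutant of $C_{0}(N)$ contractions, arXiv:0909.2225.

\bibitem{maurey}B. Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^{p}$}, Ast\'erisque 11 (1974).

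\bibitem{sar}D. Sarason, Unbounded operators commuting with restricted backward shifts, Oper. Matrices 2 (2008), 583--601.

\bibitem{SnF}B. Sz.-Nagy and C. Foias, \emph{Harmonic analysis of operators on Hilbert space}, North-Holland, Amsterdam, 1970.

\bibitem{local}B. Sz.-Nagy and C. Foias, Local characterization of operators of class $C_{0}$, J. Funct. Anal. 8 (1971), 76--81.

\end{thebibliography}

\end{document}
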